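\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\detp}{\det\nolimits'}
\begin{document}

\begin{center}
{\Large\bf Exact Born Amplitudes for Magnons and Strings\\[1ex]
in the Inhomogeneous Heisenberg Chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain in closed form the irreducible Born amplitude for the scattering of any number of magnons and magnon bound states off an inhomogeneity of the exchange coupling in the ferromagnetic XXX chain. At arbitrary momenta the amplitude is a single determinant, or equivalently a sum over trees. At small rapidities Cayley's formula reduces it to the expression conjectured by Albert, Flume and Ruhlig. For an incoming bound state it becomes a product, which gives the break-up amplitude in every channel. The same determinant gives the off-diagonal matrix elements of the energy density on a finite ring, and it extends to the XXZ chain.
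\end{abstract}

\section{Introduction}

The subject of this article is the scattering of magnons and of their bound states in a Heisenberg ferromagnet whose exchange coupling varies from bond to bond. The Hamiltonian is
\begin{equation}
H=\sum_n(1+z_n)\,e_n,\qquad e_n=\tfrac12\,(1-\vec\si_n\cdot\vec\si_{n+1}),
\end{equation}
with small real $z_n$, of which finitely many are non-zero. For $z_n=0$ the spectrum consists of magnons and of bound states, called strings \cite{BT}. The inhomogeneity destroys integrability, so that momenta are redistributed and strings can decay. To first order in the $z_n$ these processes are governed by the matrix elements of $e_0$ between Bethe states.

Albert, Flume and Ruhlig \cite{AFR} wrote the irreducible amplitude $\cA$ of $\vec\si_0\cdot\vec\si_1$ as a sum over partitions of the incoming rapidities $\la_1,\dots,\la_l$ and the outgoing rapidities $\mu_1,\dots,\mu_l$. They expanded this sum at small rapidities for $l=2,3$ and conjectured that for every $l$
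\begin{equation}
\cA\approx-16\cdot2^l\Big(\sum_j\mu_j-\sum_j\la_j\Big)^l\det\frac1{\mu_j-\la_k}.
\label{conj}
\end{equation}
They left the break-up of strings as an open problem. We evaluate the sum exactly, for all $l$ and all rapidities. The conjecture and the break-up amplitudes both follow from the result.

Form factors of one-site operators are known to be single determinants \cite{Sl,KMT}, also in the presence of strings \cite{CHM,Koz}. For two-site operators conserving the magnon number, the most economical result we know is that of Klauser, Mossel and Caux \cite{KMC} for $\si^z_n\si^z_{n+1}$. It is a sum of about $2l$ determinants of order $l$, whose entries become indeterminate if both states contain strings. In the quantum transfer matrix approach the energy density likewise requires a function that one-site operators do not \cite{GKM}. We find that $e_0$ needs one determinant of order $l-1$. The order drops to $m-1$ if the incoming state consists of $m$ strings.

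The closest analogues of our results concern the Bose gas. There Piroli and Calabrese \cite{PC} showed that the form factor of $\Psi^{\dagger2}\Psi^2$ is an explicit multiple of that of the density. Calabrese and Caux \cite{CC} found that the density form factor is a product when one of the states is a single string.

Our derivation has two steps. First we use the known commutator of $e_0$ with a Yangian generator \cite{DNW} to relate the bond amplitude to that of the magnon density. Then we bring Slavnov's determinant for the density into the form of a graph Laplacian. Laplacians and trees have appeared before in connection with norms and diagonal matrix elements \cite{trees,BPP}.

Section 2 defines the irreducible amplitude, and section 3 evaluates it. The conjecture is proved in section 4, and strings are treated in section 5. The conclusion includes the behaviour at large rapidities. The appendix extends the exact formula to the XXZ chain, where the first step needs a different argument.

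\section{Bethe states and irreducible amplitudes}

\subsection{Wave functions and scalar products}

We write $\la_{jk}=\la_j-\la_k$ and
\[
r(u)=\frac{u+i/2}{u-i/2},\qquad f(u,v)=\frac{u-v+i}{u-v}.
\]
A set in the argument of $r$ or $f$ stands for the product over its elements. Rapidities are generic unless stated otherwise. The Bethe vector $|\la\rangle$ and the dual vector $\langle\mu|$ have, for down spins at $x_1<\dots<x_l$, the components
\begin{equation}
\begin{aligned}
\psi_\la(x)&=\sum_{\pi\in S_l}\prod_{j<k}f(\la_{\pi j},\la_{\pi k})\prod_j\frac{r(\la_{\pi j})^{x_j}}{\la_{\pi j}+i/2},\\
\tilde\psi_\mu(x)&=\sum_{\pi\in S_l}\prod_{j<k}f(\mu_{\pi k},\mu_{\pi j})\prod_j\frac{r(\mu_{\pi j})^{-x_j}}{\mu_{\pi j}-i/2}.
\end{aligned}
\label{psi}
\end{equation}
On a finite interval these are, up to scalar factors, the vectors of the algebraic Bethe Ansatz \cite{KBI}. If the set $\mu$ is invariant under complex conjugation, then $\tilde\psi_\mu=\overline{\psi_\mu}$. Cutting the interval into a left and a right part gives
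\begin{equation}
|\la\rangle=\sum f(\la_\alpha,\la_\beta)\,|\la_\alpha\rangle\otimes|\la_\beta\rangle,\qquad
\langle\mu|=\sum f(\mu_\beta,\mu_\alpha)\,\langle\mu_\alpha|\otimes\langle\mu_\beta|,
\label{cut}
\end{equation}
summed over the partitions into two subsets.

Below, subsets of $\la$ and $\mu$ with the same label always have the same size. We put
\[
t_\alpha=\frac{r(\la_\alpha)}{r(\mu_\alpha)},\qquad
t=\frac{r(\la)}{r(\mu)}=e^{iq},\qquad s=\sum_j\la_j-\sum_j\mu_j .
\]
Thus $q$ is the momentum transfer and $s$ is the rapidity transfer.

Let $(a,b]$ denote the sites $a+1,\dots,b$. The scalar product on this interval is given by Korepin's formula \cite{Kor,KBI}
\begin{equation}
\langle\mu|\la\rangle_{(a,b]}=\sum t_\alpha^{\,a}\,t_\beta^{\,b}\,
K(\la_\alpha|\mu_\alpha)\,K(\mu_\beta|\la_\beta)\,f(\la_\alpha,\la_\beta)\,f(\mu_\beta,\mu_\alpha).
\label{kor}
\end{equation}
The sum runs over the partitions of both sets, and $K$ is Izergin's determinant \cite{Iz},
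\begin{equation}
K(u|v)=\frac{\prod_{j,k}(u_j-v_k+i)}{\prod_{j<k}u_{jk}\,v_{kj}}\,
\det\frac{-i}{(u_j-v_k)(u_j-v_k+i)} .
\label{K}
\end{equation}
The only singularities of $K$ are simple poles at $u_j=v_k$.

\subsection{Infinite chain}

Let $O$ act on $(a,b]$ and conserve the magnon number. We cut a long chain $(-N,N']$ at $a$ and at $b$, and apply (\ref{kor}) to the two outer pieces. This gives
\begin{equation}
\langle\mu|O|\la\rangle_{(-N,N']}=\sum_{\alpha,\beta}c_{\alpha\beta}\;t_\alpha^{-N}\,t_\beta^{N'} ,
\label{exp}
\end{equation}
where $\alpha$ and $\beta$ label disjoint subsets of the rapidities. The $c_{\alpha\beta}$ are rational functions, independent of $N$ and $N'$. They can be singular only where two rapidities coincide or where one of them equals $\pm i/2$.

The terms that depend on $N$ or $N'$ oscillate for real rapidities. They generate the delta functions of the disconnected processes. As in \cite{AFR}, the irreducible amplitude is the remaining constant term $F_O=c_{\emptyset\emptyset}$. Explicitly,
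\begin{equation}
F_O=\sum t_I^{\,a}\,t_{III}^{\,b}\,K(\mu_I|\la_I)\,
\langle\mu_{II}|O|\la_{II}\rangle_{(a,b]}\,K(\la_{III}|\mu_{III})
\prod_{J<J'}f(\la_J,\la_{J'})f(\mu_{J'},\mu_J),
\label{FO}
\end{equation}
summed over the partitions of both sets into subsets $I,II,III$.

Since $t_\alpha\ne1$ for non-empty subsets, the constant term is determined by the left-hand side of (\ref{exp}). It therefore does not depend on the choice of an interval $(a,b]$ containing the support of $O$. By (\ref{psi}), a shift of $O$ by one site to the right multiplies $F_O$ by $t$. In particular the identity operator has amplitude zero.

We write $F$ for the amplitude of $e_0$. The perturbation $\sum z_ne_n$ then has the amplitude $\hat z(q)F$, with $\hat z(q)=\sum_nz_ne^{iqn}$.

\subsection{Periodic chain}

The same rational function describes a finite ring. This is known (cf.\ \cite{PGK}), but the proof is short. Suppose that both sets solve the Bethe equations
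\begin{equation}
r(\la_j)^L=\prod_{k\ne j}\frac{f(\la_j,\la_k)}{f(\la_k,\la_j)}.
\label{bae}
\end{equation}
We assume that the $2l$ roots are finite and distinct, and that every factor in (\ref{bae}) is finite and non-zero.

Cut the ring $(a,a+L]$ at $b$ and apply (\ref{kor}) to the second piece, calling its two subsets $III$ and $I$. The result is the sum (\ref{FO}) with each term multiplied by
\[
t_I^{\,L}\,\frac{f(\la_{II}\cup\la_{III},\la_I)}{f(\la_I,\la_{II}\cup\la_{III})}\,
\frac{f(\mu_I,\mu_{II}\cup\mu_{III})}{f(\mu_{II}\cup\mu_{III},\mu_I)} .
\]
This factor equals one by (\ref{bae}). Hence
\begin{equation}
\langle\mu|O|\la\rangle_{\rm ring}=F_O .
\label{ring}
\end{equation}

In terms of momenta, (\ref{bae}) reads $p_j=2\pi I_j/L+L^{-1}\sum_k\theta(p_j,p_k)$, where $\theta$ is smooth near any given distinct real rapidities. By the contraction principle there is a real solution within $O(1/L)$ of such a point. A rational identity between amplitudes therefore holds identically once it is proved for the real solutions of (\ref{bae}) at all large $L$.

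\section{The amplitude at arbitrary momenta}

\subsection{A Ward identity}

We work on the ring of sites $0,\dots,L-1$. Let $\nu_n=\frac12(1-\si_n^z)$ and $S^\pm=\sum_n\si_n^\pm$, and consider the hermitian operator
\[
Y=\frac i2\sum_{m<n}(\si_n^-\si_m^+-\si_n^+\si_m^-).
\]
Let $A(u),B(u),C(u),D(u)$ be the entries of the monodromy matrix
\[
\big(u-\tfrac i2\vec\si\cdot\vec\si_{L-1}\big)\cdots\big(u-\tfrac i2\vec\si\cdot\vec\si_0\big),
\]
where $\vec\si$ acts in the auxiliary space. The coefficient of $u^{L-2}$ in $A(u)-D(u)$ is $2iY$, and $B(u)=-iS^-u^{L-1}+\dots$. The standard commutation relations \cite{KBI} give
\[
\big(A(u)-D(u)\big)|\la\rangle=\Big[(u-\tfrac i2)^Lf(u,\la)-(u+\tfrac i2)^Lf(\la,u)\Big]|\la\rangle
+\sum_j\frac{B(u)\,|v_j\rangle}{u-\la_j},
\]
with vectors $|v_j\rangle$ independent of $u$. The coefficient of $u^{L-2}$ in the square bracket is $2i\sum_j\la_j$. Thus, for some vector $|v\rangle$,
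\begin{equation}
Y|\la\rangle=\Big(\sum_j\la_j\Big)|\la\rangle+S^-|v\rangle .
\label{Y}
\end{equation}

Now let $\la$ and $\mu$ be real solutions of (\ref{bae}). Both Bethe vectors are annihilated by $S^+$, and $e_0$ commutes with $S^\pm$. The last term of (\ref{Y}), and its adjoint for $\mu$, therefore drop out of the matrix element of the commutator:
\[
\langle\mu|[Y,e_0]|\la\rangle=-s\,\langle\mu|e_0|\la\rangle .
\]
On the other hand $e_0=1-P_{01}$, where $P_{01}$ exchanges the spins at sites 0 and 1. The term $Y_{01}$ of $Y$ with $(m,n)=(0,1)$ anticommutes with $P_{01}$, while $Y-Y_{01}$ commutes with it. Hence $[Y,e_0]=-2Y_{01}P_{01}=i(\nu_0-\nu_1)$. By section 2.3 we obtain, for all rapidities,
\begin{equation}
s\,F=i\,(1-t^{-1})\,F_{\nu_1}.
\label{ward}
\end{equation}

\subsection{The magnon density}

Let $G_\kappa$ be the constant term in (\ref{exp}) for the operator $\kappa^{\nu_1+\nu_2+\cdots}$. Cutting the chain at 0 gives
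\begin{equation}
G_\kappa=\sum\kappa^{|III|}K(\mu_I|\la_I)\,K(\la_{III}|\mu_{III})\,f(\la_I,\la_{III})\,f(\mu_{III},\mu_I).
\end{equation}
The shifted operator $\kappa^{\nu_2+\nu_3+\cdots}$ has the constant term $tG_\kappa$, so that
\begin{equation}
F_{\nu_1}=(1-t)\,\partial_\kappa G_\kappa\big|_{\kappa=1}.
\label{Fnu}
\end{equation}
The sum over the partitions of $\mu$ is performed with the identity \cite{BPRS}
\begin{equation}
\sum_{\mu_I,\mu_{III}}K(\mu_I|\la_I)K(\la_{III}|\mu_{III})f(\mu_{III},\mu_I)
=(-1)^{|I|}f(\mu,\la_I)\,K\big((\la_I-i)\cup\la_{III}\,\big|\,\mu\big).
\label{lemma}
\end{equation}
The shift of $\la_I$ multiplies the Vandermonde product in (\ref{K}) by $f(\la_{III},\la_I)$. Moreover
\[
\frac{f(\la_I,\la_{III})}{f(\la_{III},\la_I)}=\prod_{j\in I}\prod_{k\ne j}\frac{\la_{jk}+i}{\la_{jk}-i}.
\]
Every factor that depends on the partition of $\la$ can thus be attached to a single row of the determinant. We introduce
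\begin{equation}
\rho(u)=\prod_k\frac{u-\mu_k}{u-\la_k},\qquad
w_j=\frac{\prod_k(\la_j-\mu_k)}{\prod_{k\ne j}\la_{jk}} .
\label{w}
\end{equation}
Linearity in the rows then turns the remaining sum into a determinant of Slavnov's type \cite{Sl}:
\begin{equation}
G_\kappa=\frac{\prod_{j\ne k}(\la_{jk}+i)}{\prod_{j<k}\la_{jk}\,\mu_{kj}}\det\Omega,\qquad
\Omega_{jk}=\frac1{\la_j-\mu_k}\left[\frac{\kappa\,\rho(\la_j+i)}{\la_j-\mu_k+i}+\frac{\rho(\la_j-i)}{\la_j-\mu_k-i}\right].
\label{slav}
\end{equation}

To factorize $\Omega$ we use the partial fractions
\begin{equation}
\rho(u)=1+\sum_m\frac{w_m}{u-\la_m},\qquad
\frac{\rho(u)}{u-\mu_k}=\sum_m\frac{w_m}{(u-\la_m)(\la_m-\mu_k)} .
\label{pf}
\end{equation}
The first of them shows that $\sum_mw_m=s$. The second, combined with $\frac1{u(u\pm i)}=\pm\frac1i\big(\frac1u-\frac1{u\pm i}\big)$, gives $\Omega=-i(\kappa M^+-M^-)\,\cC$, where
\begin{equation}
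M^\pm_{jm}=\rho(\la_j\pm i)\,\delta_{jm}-\frac{w_m}{\la_{jm}\pm i},\qquad \cC_{mk}=\frac1{\la_m-\mu_k}.
\label{M}
\end{equation}
By (\ref{pf}), every row of $M^\pm$ sums to one. Inserting Cauchy's determinant $\det\cC=\prod_{j<k}\la_{jk}\mu_{kj}/\prod_{j,k}(\la_j-\mu_k)$, we find
\begin{equation}
G_\kappa=\frac{\prod_{j\ne k}f(\la_j,\la_k)}{\prod_jw_j^2}\;\det\big[-iw_j(\kappa M^+_{jm}-M^-_{jm})\big].
\label{G}
\end{equation}

At $\kappa=1$ the matrix in (\ref{G}) is
\begin{equation}
\cL_{jk}=\frac{2\,w_jw_k}{\la_{jk}^2+1}\quad(j\ne k),\qquad \cL_{jj}=-\sum_{k\ne j}\cL_{jk}.
\label{L}
\end{equation}
It is symmetric with vanishing row sums, so all its cofactors are equal. We denote their common value by $\detp\cL$. This is the determinant of $\cL$ with the last row and column deleted, and it is 1 for $l=1$. The derivative of the determinant in (\ref{G}) at $\kappa=1$ is therefore
\begin{equation}
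-i\,\detp\cL\;\sum_{j,m}w_jM^+_{jm}=-i\,s\,\detp\cL .
\label{der}
\end{equation}

\subsection{The result}

We insert (\ref{der}) into (\ref{Fnu}) and use (\ref{ward}). The factor $s$ cancels, and $(1-t)(1-t^{-1})=4\sin^2(q/2)$. We arrive at
\begin{equation}
\boxed{\;F=4\sin^2\frac q2\;\Phi,\qquad
\Phi=\frac{\prod_{j\ne k}f(\la_j,\la_k)}{\prod_jw_j^2}\;\detp\cL\;}
\label{main}
\end{equation}
with $w_j$ and $\cL$ given by (\ref{w}) and (\ref{L}). By Kirchhoff's matrix-tree theorem \cite{Sta},
\begin{equation}
\detp\cL=\sum_{\cT}\;\prod_{(jk)\in\cT}\frac{-2}{\la_{jk}^2+1}\;\prod_jw_j^{\,d_j}.
\label{tree}
\end{equation}
Here $\cT$ runs over the trees with vertices $1,\dots,l$, and $d_j$ is the number of edges at the vertex $j$.

We add three remarks.

1. For $l=1$ we have $\Phi=(\la-\mu)^{-2}$ and $F=[(\la^2+\frac14)(\mu^2+\frac14)]^{-1}$, as one also finds directly from (\ref{psi}). For $l=2$ the exact result is $\Phi=2/\prod_{j,k}(\la_j-\mu_k)$.

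2. By (\ref{ring}), formula (\ref{main}) is the matrix element of the energy density on a ring of any length, between unnormalized Bethe states as in section 2.3. No division by $s$ remains. The formula therefore covers transitions between singlets, where the matrix element of $\si^z$ vanishes.

3. Let $Q$ and $Q'$ be local conserved charges. Define the higher charge densities and the generalized currents \cite{BPP} by $i[Q,e_n]=j_n-j_{n+1}$ and $i[Q',j_n]=J_{n-1}-J_n$. Such continuity equations make the matrix elements proportional to differences of eigenvalues, as used by Fukai \cite{Fu}. Formula (\ref{main}) supplies the factor of proportionality. With $\delta Q=Q(\mu)-Q(\la)$, it gives $F_{j_0}=i\,\delta Q\,(1-t^{-1})\,\Phi$ and $F_{J_0}=\delta Q\,\delta Q'\,\Phi$.

\section{Low-energy limit}

The scattering states of \cite{AFR} are created by Zamolodchikov operators $Z(\la)$. Up to a constant phase, $Z(\la_1)\cdots Z(\la_l)|0\rangle$ equals $|\la\rangle/\prod_{j<k}f(\la_j,\la_k)$. Since $\vec\si_0\cdot\vec\si_1=1-2e_0$, the amplitude between two such states is
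\[
\cA(\mu|\la)=\frac{-2F}{\prod_{j<k}f(\la_j,\la_k)\,f(\mu_k,\mu_j)} .
\]
For $l=1$ this is the one-magnon amplitude of \cite{AFR}. Using (\ref{main}), (\ref{tree}) and Cauchy's determinant, we can write it exactly as
\begin{equation}
\cA=-8\sin^2\frac q2\;\prod_{j<k}\frac{\la_{jk}-i}{\mu_{jk}-i}\;\det\frac1{\la_j-\mu_k}\;
\sum_{\cT}\prod_{(jk)\in\cT}\frac{-2}{\la_{jk}^2+1}\prod_jw_j^{\,d_j-1}.
\label{A}
\end{equation}

Now multiply all rapidities by a small number $\varepsilon$. Each $w_j$ is multiplied by $\varepsilon$, and the Cauchy determinant by $\varepsilon^{-l}$. From $r(u)=-e^{-2i\arctan2u}$ we get $\sin^2(q/2)=4\varepsilon^2s^2+O(\varepsilon^4)$. Each of the $l-1$ edges of a tree contributes $-2+O(\varepsilon^2)$. The sum that remains is given by Cayley's formula \cite{Sta},
\[
\sum_{\cT}\prod_jw_j^{\,d_j-1}=\Big(\sum_jw_j\Big)^{l-2}=s^{\,l-2}.
\]
The powers of $\varepsilon$ cancel, and we obtain for every $l$
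\begin{equation}
\boxed{\;\lim_{\varepsilon\to0}\cA(\varepsilon\mu|\varepsilon\la)
=16\,(-2)^l\Big(\sum_j\mu_j-\sum_j\la_j\Big)^l\det\frac1{\mu_j-\la_k}\;}
\label{low}
\end{equation}

This is (\ref{conj}) up to the sign $(-1)^{l-1}$, which is fixed by the ordering of the Zamolodchikov operators. Exchanging two neighbouring operators multiplies a state by the two-body $S$-matrix, which tends to $-1$. One such exchange in the outgoing state, for even $l$, gives the sign printed in (\ref{conj}). The conjecture is thus proved.

All corrections follow by expanding (\ref{A}). The correction of order $\varepsilon$ comes from the product over $j<k$ alone, and for real rapidities it changes only the phase.

\section{Break-up of strings}

\subsection{String states}

A string of length $n$ with real centre $\xi$ consists of the rapidities $\xi+\frac i2(n+1-2j)$, $j=1,\dots,n$. A free magnon is a string of length one. The momentum and the energy are
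\[
e^{iP}=\frac{\xi+in/2}{\xi-in/2},\qquad E_n(\xi)=\frac n{\xi^2+n^2/4}=\frac4n\sin^2\frac P2 .
\]
In (\ref{psi}) only the identity permutation survives, and its product of factors $f$ is $n!$. Widening the $k$-th gap between the down spins by one site multiplies $|\psi|^2$ by
\begin{equation}
1-\frac{k(n-k)}{\xi^2+n^2/4}<1 .
\label{decay}
\end{equation}
Summing the geometric series, one finds the norm per site $nE_n(\xi)=n\,|dP/d\xi|$.

Consider next $m$ strings with lengths $n_a$ and distinct centres $\xi_a$. When they are far apart, the wave function is the product of their wave functions and of the factors $f$ between different strings. The squared modulus of these factors telescopes. The states are therefore normalized to $\cN\prod_a2\pi\delta(\xi_a-\xi_a')$, with
\begin{equation}
\cN=\prod_an_a\prod_{a<b}\frac{(\xi_a-\xi_b)^2+(n_a+n_b)^2/4}{(\xi_a-\xi_b)^2+(n_a-n_b)^2/4}.
\label{N}
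\end{equation}
These wave functions are bounded and form a complete set on the infinite chain \cite{BT}. No string hypothesis is involved.

\subsection{Amplitudes}

The expansion (\ref{exp}) is regular at string configurations with generic centres. We may therefore let $\la$ approach such a configuration in (\ref{main}).

For two neighbours in a string, the factor $f(\la_j,\la_k)f(\la_k,\la_j)=(\la_{jk}^2+1)/\la_{jk}^2$ tends to zero. It can be compensated only by the pole of the edge $(jk)$ in (\ref{tree}). Hence only those trees survive which contain, for each string, the whole path through its members. The path of a string of length $n$, together with the internal factors $f$ and the factors $w_j^{-2}$, contributes
\[
2^{n-1}\prod_{d=2}^{n-1}\Big(1-\frac1{d^2}\Big)^{n-d}\;\frac1{w^+w^-}=\frac n{w^+w^-}.
\]
Here $w^\pm$ are the values of $w_j$ at the two ends of the string, which coincide for $n=1$.

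Contracting each path to a point leaves an arbitrary tree on the $m$ strings. Each of its edges may join any member of one string to any member of the other. Applying the matrix-tree theorem once more, we get
\begin{equation}
F=4\sin^2\frac q2\;\frac{\cN(\la)}{\prod_aw_a^+w_a^-}\;\detp\hat\cL,\qquad
\hat\cL_{ab}=\sum_{j\in a}\sum_{k\in b}\frac{2\,w_jw_k}{\la_{jk}^2+1}\quad(a\ne b),
\label{strings}
\end{equation}
where $\hat\cL$ is an $m\times m$ matrix with vanishing row sums. The outgoing rapidities enter only through $q$ and the $w_j$. They may therefore form arbitrary strings without any further limit.

For a single incoming string of length $l$ and centre $\xi$ we have $\detp\hat\cL=1$ and $\cN=l$. By (\ref{w}),
\[
w^\pm=\frac{\prod_k\big(\xi\pm\frac i2(l-1)-\mu_k\big)}{(\pm i)^{l-1}(l-1)!}.
\]
Its amplitude for the transition into any outgoing state is thus
\begin{equation}
\boxed{\;F=\frac{4\,l!\,(l-1)!\;\sin^2(q/2)}{\prod_{k=1}^l\big[(\xi-\mu_k)^2+(l-1)^2/4\big]}\;}
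\label{break}
\end{equation}

In this case nothing has been discarded. The vector $e_0|\la\rangle$ is supported on configurations with a down spin at site 0 or 1, so by (\ref{decay}) its components are absolutely summable. Hence (\ref{exp}) converges as $N'\to\infty$ and then $N\to\infty$. A finite sum of exponentials can converge only to its constant term. For generic $\xi$ no $t_\alpha$ with non-empty subsets equals one, because $r(\la_\alpha)$ is a non-constant function of $\xi$. Therefore (\ref{break}) is the full matrix element on the infinite chain. It extends to the remaining centres by continuity.

\subsection{Probabilities}

Let the outgoing state consist of $m\ge2$ fragments with lengths $n_a$ and centres $\eta_a$, and let $m_n$ be the number of fragments of length $n$. The incoming flux is the norm per site times the group velocity, which is $l\,|E_l'(\xi)|$. For $\xi\ne0$ the golden rule gives the break-up probability per collision, to order $z^2$:
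\begin{equation}
W=\frac{2\pi}{l\,|E_l'(\xi)|\,\prod_nm_n!}\int\prod_a\frac{d\eta_a}{2\pi}\;
\delta\Big(E_l(\xi)-\sum_aE_{n_a}(\eta_a)\Big)\,\frac{|\hat z(q)|^2\,F^2}{\cN(\mu)},
\label{W}
\end{equation}
with $F$ from (\ref{break}) and $\cN$ from (\ref{N}). Three remarks complete the picture.

1. The denominator of (\ref{break}) equals $\big|\prod_k(\xi+\frac i2(l-1)-\mu_k)\big|^2$. It never vanishes in a break-up process, since then $|{\rm Im}\,\mu_k|\le(l-2)/2$. The amplitude $F$ is positive unless $q=0$ modulo $2\pi$.

2. Every channel is open, for every non-zero inhomogeneity and every $\xi\neq0$. Indeed $E_l\le4/l<4/n_a$, so the energy shell is a full ellipsoid in the variables $\sin(P_a/2)$, $|P_a|<\pi$. It is connected, and $\sum_aP_a$ is a non-constant analytic function on it. Hence $\hat z(q)\sin^2(q/2)$ vanishes only on a set of measure zero, and $W>0$.

3. Elastic scattering provides an independent check of the constant in (\ref{break}). If $\mu$ is a string of length $l$ with centre $\eta$, the denominator is $\prod_{k=0}^{l-1}[(\xi-\eta)^2+k^2]$. As $\eta\to\xi$ we get $F\to l\,E_l^2$. This is the energy times the norm per site, as it must be.

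\section{Conclusion}

The central result is formula (\ref{main}), which gives the irreducible Born amplitude for any number of magnons at arbitrary momenta. It yields the conjectured low-energy form (\ref{low}), the amplitudes (\ref{strings}) between general string states, and the break-up amplitudes (\ref{break}).

It also fixes the behaviour at large rapidities. If all rapidities are multiplied by $R\to\infty$, then $w_j\sim R$, the matrix $\cL$ has a finite limit, and $q\sim R^{-1}$. Thus
\[
F\sim R^{-2l-2}.
\]
The coefficient does not vanish identically: when each $\mu_j$ lies slightly below $\la_j$, all $w_j$ are positive and all trees contribute with the same sign. For $l\ge2$ the amplitude therefore falls off faster than the estimate $R^{-l-3}$ read off from the partition sum in \cite{AFR}.

Our statements on scattering concern the lowest order in the $z_n$ at fixed rapidities. They are not uniform as $\xi\to0$, where the flux in (\ref{W}) vanishes. We have not treated the higher orders that are needed there. On the ring we have not treated pairs of states with a common root.

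\appendix
\section{Appendix}

Here we extend (\ref{main}) to the XXZ chain, with
\[
e_n=\tfrac12\big[\Delta(1-\si_n^z\si_{n+1}^z)-\si_n^x\si_{n+1}^x-\si_n^y\si_{n+1}^y\big],\qquad\Delta=\cos\gamma .
\]
We take $0<\gamma<\pi$. Other values follow by analytic continuation. Put $\omega=e^{i\gamma}$ and $\varphi(u)=\sinh(\gamma u)/\sin\gamma$, so that $\varphi(i)=i$.

Replace every factor $u$ that is linear in the rapidities by $\varphi(u)$, both in $r$ and $f$ and in (\ref{psi}), (\ref{K}), (\ref{w}) and (\ref{slav}). Section 2 and the derivation of (\ref{slav}) then remain valid. The trigonometric versions of (\ref{kor}) and (\ref{lemma}) are found in \cite{KBI} and \cite{PRS}. We shall prove
\begin{equation}
\boxed{\;F=4\sin^2\frac q2\,\cosh(\gamma s)\;\Phi\;}
\label{xxz}
\end{equation}
where $\Phi$ is defined as in (\ref{main}), now with
\begin{equation}
\cL_{jk}=\frac{2\Delta\,w_jw_k}{\varphi(\la_{jk}+i)\,\varphi(\la_{jk}-i)}\quad(j\ne k),\qquad
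\cL_{jj}=-\sum_{k\ne j}\cL_{jk}.
\label{Lxxz}
\end{equation}

\paragraph{The density.}
Let $c(u)=e^{\gamma u}/\varphi(u)$. Then $1/[\varphi(u)\varphi(u\pm i)]=\pm[c(u)-c(u\pm i)]/i$. Comparing poles and limits at $u\to-\infty$, we find in place of (\ref{pf})
\[
\rho(u)=e^{-\gamma s}+\sum_mw_m\,c(u-\la_m),\qquad
\rho(u)\,c(u-\mu_k)=\sum_mw_m\,c(u-\la_m)\,c(\la_m-\mu_k).
\]
The limit $u\to+\infty$ gives $\sum_mw_m=\varphi(s)$.

The factorization of $\Omega$ now holds with $c(u)$ in place of $1/u$ in (\ref{M}). The rows of $M^\pm$ sum to $e^{-\gamma s}$, while $\det\cC$ acquires a factor $e^{\gamma s}$. These two factors cancel in the derivative at $\kappa=1$. Finally $-i[c(u-i)-c(u+i)]=2\Delta/[\varphi(u+i)\varphi(u-i)]$, which leads to (\ref{Lxxz}). Hence
\begin{equation}
F_{\nu_1}=-i\,(1-t)\,\varphi(s)\,\Phi .
\label{nuxxz}
\end{equation}

\paragraph{The Ward identity.}
Consider the two Temperley--Lieb generators $e^\pm=e_0\pm i\sin\gamma\,(\nu_0-\nu_1)$. They vanish unless the sites $0,1$ carry exactly one magnon. For one magnon, (\ref{psi}) gives
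\[
\langle\mu|e^\pm|\la\rangle_{(-1,1]}=e^{\mp\gamma(\la-\mu)}\chi(\la)\chi(\mu),\qquad
\chi(u)=\frac1{\varphi(u+i/2)\,\varphi(u-i/2)} .
\]
Their amplitudes $F^\pm$ are thus given by (\ref{FO}) with $a=-1$, $b=1$ and $|II|=1$. We claim that
\[
U=e^{\gamma s}F^+-e^{-\gamma s}F^-
\]
vanishes. This is the identity $\varphi(s)F=i\cosh(\gamma s)(1-t^{-1})F_{\nu_1}$, which together with (\ref{nuxxz}) gives (\ref{xxz}).

For $l=1$ the claim is evident. For $l\ge2$ we use induction on the residues, in the manner of \cite{Sl,PC}. The function $U$ is rational in $e^{2\gamma\la_1}$. A prime on a set will mean that its first element is omitted.

(i) \emph{Poles.} Since $U$ is symmetric in the $\la_j$, the simple poles at $\la_1=\la_k$ cancel. Near $u_1=v_1$, formula (\ref{K}) gives
\[
K(u|v)\sim\frac{-i}{\varphi(u_1-v_1)}\,f(u',u_1)\,f(v_1,v')\,K(u'|v').
\]
Inserting this into (\ref{FO}), we obtain near $\la_1=\mu_1$
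\[
F^\pm(\mu|\la)\sim\frac{-i}{\varphi(\la_1-\mu_1)}
\big[f(\la',\la_1)f(\mu_1,\mu')-f(\la_1,\la')f(\mu',\mu_1)\big]F^\pm(\mu'|\la').
\]
Removing the pair $\la_1=\mu_1$ does not change $s$. The residue of $U$ therefore vanishes by the induction hypothesis. Only simple poles at $\la_1=\pm i/2$ can remain.

(ii) \emph{Behaviour at infinity.} All coefficients in (\ref{exp}), and in particular $F^\pm$, are $O(e^{-\gamma|\la_1|})$ for real $\la_1\to\pm\infty$. To show that $U\to0$ at $+\infty$, it suffices to show that $e^{\gamma\la_1}F^+\to0$. On the chain $(-N,N']$, formula (\ref{psi}) gives
\[
\varphi(\la_1+i/2)\,|\la\rangle\to\Sigma\,|\la'\rangle,\qquad
\Sigma=\sum_x\omega^{\,x+\sum_{n>x}\nu_n-\sum_{n<x}\nu_n}\,\si_x^- .
\]
This is a quantum group generator \cite{PS}, and it commutes with $e^+$. Indeed, the terms with $x\ne0,1$ depend on the sites $0,1$ only through $\nu_0+\nu_1$. The other two terms are proportional to $\omega^{\nu_1}\si_0^-+\omega^{1-\nu_0}\si_1^-$, whose product with $e^+$ vanishes in either order.

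We may thus let $\Sigma$ act on $\langle\mu|$. The component of $\langle\mu|\Sigma$ at $y_1<\dots<y_{l-1}$ consists of geometric sums over $x$, one for each gap. Let the magnon at $x$ carry $\mu_a$ and the magnon at $y_j$ carry $\mu_b$. The end-point terms on the two sides of $y_j$ combine into a factor symmetric in $a,b$, multiplied by
\[
\frac{\omega\,r(\mu_a)f(\mu_b,\mu_a)-f(\mu_a,\mu_b)}{\omega-r(\mu_a)}
=\frac{2\Delta\,X_aX_b-X_a-X_b}{X_a-X_b},\qquad X_a=e^{2\gamma\mu_a}.
\]
This is antisymmetric in $a,b$ and cancels in the sum over permutations. Only the two ends of the chain contribute:
\[
\langle\mu|\Sigma=\sum_k\Big[g_k\,\big(\omega/r(\mu_k)\big)^{-N}+h_k\,\big(\omega/r(\mu_k)\big)^{N'}\Big]\langle\mu\setminus\mu_k| ,
\]
with $g_k,h_k$ independent of $N,N'$.

Every term of $\langle\mu|\Sigma\,e^+|\la'\rangle$ thus contains an exponential whose base depends on some $\mu_k$. So this matrix element has no constant term. The bases $t_\alpha$ with non-empty subsets tend to limits different from one, so taking the constant term commutes with $\la_1\to\infty$. Hence $e^{\gamma\la_1}F^+\to0$. The limit $\la_1\to-\infty$ is treated in the same way, with $\omega^{-1}$ and $e^-$.

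(iii) \emph{The last constant.} By (i) and (ii), $U/\chi(\la_1)$ does not depend on $\la_1$. By symmetry, $U=U_0(\mu)\prod_j\chi(\la_j)$. We take the double residue at $\la_1=i/2$, $\la_2=-i/2$.

A term of (\ref{FO}) has both poles only if $\la_1$ lies in $II$ or $III$, and $\la_2$ lies in $I$ or $II$. Since $|II|=1$, the subset of $\la_2$ then precedes that of $\la_1$. The term therefore contains $f(\la_2,\la_1)$, which vanishes at this point. Thus $U_0=0$, and (\ref{xxz}) is proved.

By (\ref{ring}), formula (\ref{xxz}) also gives the matrix elements of the energy density on a finite XXZ ring, under the conditions of section 2.3.

\end{document}
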